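\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pd}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Om}{\mathcal O}
\newcommand{\Vm}{\mathcal V}
\newcommand{\Hm}{\mathcal H}
\newcommand{\bq}{\mathbf q}
\newcommand{\ea}{e^{\rm str}_{\rm alg}}
\newcommand{\et}{e^{\rm str}_{\rm top}}
\newcommand{\Ba}{B^{\rm str}_{\rm alg}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

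\begin{document}

\title{The algebraic stringy Euler number of spherical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev and Gagliardi showed that the algebraic stringy Euler number of a projective spherical $G$-variety with a $G$-invariant boundary is positive and decreases in the Mori program. We extend this to all Kawamata log-terminal boundaries invariant under a Borel subgroup. We also find the optimal constants: the invariant is at least $\dim X+1$, and without boundary every flip or divisorial contraction lowers it by at least $1$.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective complex variety $V$, let $b^{2i}_{\rm alg}(V)$ be the dimension of the span of the algebraic classes in $H^{2i}(V,\C)$. The polynomial $B_{\rm alg}(V;q)=\sum_i b^{2i}_{\rm alg}(V)q^i$ extends to an additive invariant of all varieties, with $B_{\rm alg}(V\times\mathbb A^1;q)=qB_{\rm alg}(V;q)$ (see \cite{Teh}).

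Let $X$ be a normal variety and $\Delta$ a $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. On a log-desingularization $\varphi\colon Y\to X$ write
\[ K_Y+\sum_j(1-A_j)D_j=\varphi^*(K_X+\Delta). \]
The pair $(X,\Delta)$ is \emph{sub-klt} if all log discrepancies $A_j$ are positive, and \emph{klt} if moreover $\Delta\ge0$. Let $D_J^\circ$ be the set of points lying exactly on the $D_j$ with $j\in J$. For a sub-klt pair, the expressions
\[ \Ba(X,\Delta;q)=\sum_J B_{\rm alg}(D_J^\circ;q)\prod_{j\in J}\frac{q-1}{q^{A_j}-1},\qquad \ea(X,\Delta)=\lim_{q\to1}\Ba(X,\Delta;q) \]
do not depend on $\varphi$. The second one is the \emph{algebraic stringy Euler number} of \cite{BG}. With the topological Euler number $\chi$ in place of $B_{\rm alg}$ one gets Batyrev's invariant $\et(X,\Delta)$ (see \cite{Bat}).

\begin{definition}
A \emph{Mori step} of a projective klt pair $(X,\Delta)$ consists of birational morphisms $f\colon X\to Z$ and $f^+\colon X^+\to Z$ of normal projective varieties such that $f$ is not an isomorphism, $X\dashrightarrow X^+$ extracts no divisor, $-(K_X+\Delta)$ is $f$-ample, and $K_{X^+}+\Delta^+$ is $\Q$-Cartier and $f^+$-ample. Here $\Delta^+$ is the push-forward of $\Delta$. The image $Z_0\subseteq Z$ of the exceptional locus of $f$ is the \emph{center} of the step.
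\end{definition}

This covers flips and, for $X^+=Z$, divisorial contractions. Batyrev and Gagliardi conjectured that $\ea(X)$ is positive, perhaps even at least $\dim X+1$, and that $\ea(X,\Delta)$ decreases strictly under both kinds of steps.

Let $G$ be a connected reductive group, $B$ a Borel subgroup, and $T\subseteq B$ a maximal torus. A normal $G$-variety is \emph{spherical} if it has an open $B$-orbit. Its \emph{colors} are the $B$-stable prime divisors that are not $G$-stable, and it is \emph{toroidal} if no color contains a $G$-orbit. The main theorem of \cite{BG} gives positivity and strict monotonicity for projective spherical varieties, also with a $G$-invariant boundary. The toric case goes back to the work of Reid and Batyrev.

Every divisor class on a spherical variety has a $B$-invariant representative, so the natural boundaries are the $B$-invariant ones. This case is raised at the end of \cite{BG} and left open. The proof given there needs a log-desingularization with finitely many orbits, and it is shown there that none exists for a conic and a tangent line in $\Pd^2$. Our main result settles this case and makes both inequalities quantitative.

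\begin{theorem}\label{main}
Let $(X,\Delta)$ be a klt pair, where $X$ is a projective spherical variety and $\Delta$ is $B$-invariant.
\begin{enumerate}
\item[(a)] One has $\ea(X,\Delta)=\et(X,\Delta)\ge\chi(X)\ge\dim X+1$.
\item[(b)] Let $m$ be a positive integer such that $m\Delta$ has integer coefficients. For every $G$-equivariant Mori step with center $Z_0$ one has
\[ \ea(X,\Delta)-\ea(X^+,\Delta^+)\ \ge\ \frac{\chi(Z_0)}m\ \ge\ \frac{\dim Z_0+1}m. \]
\end{enumerate}
\end{theorem}

The Cartier index of $K_X+\Delta$ plays no role in (b). For $\Delta=0$ the invariant drops by at least $1$, although it need not be an integer.

\begin{cor}
Every sequence of equivariant flips and divisorial contractions starting from $(X,\Delta)$ has at most $m(\ea(X,\Delta)-\dim X-1)$ steps. If $X$ is smooth and $\Delta=0$, it has at most $\chi(X)-\dim X-1$ steps.
\end{cor}

For $\Delta=0$ the bounds in Theorem~\ref{main} are attained, and the order $1/m$ cannot be improved. Positivity and monotonicity both fail for arbitrary boundaries on spherical varieties, and for $G$-varieties whose general $B$-orbits have codimension one (see Section~\ref{sec:end}).

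The colors are handled by the following comparison.

\begin{theorem}\label{compare}
Let $Y$ be a smooth projective toroidal variety. Let $\Theta^+\le\Theta$ be $G$-invariant $\Q$-divisors and $\Xi$ an effective combination of colors such that $(Y,\Theta+\Xi)$ is sub-klt. Then $\ea(Y,\Theta+\Xi)=\et(Y,\Theta+\Xi)\ge\ea(Y,\Theta)$ and
\[ \ea(Y,\Theta+\Xi)-\ea(Y,\Theta^++\Xi)\ \ge\ \ea(Y,\Theta)-\ea(Y,\Theta^+). \]
\end{theorem}

The analogous inequalities for integrals over $\mathbb F_q[[t]]$ are obvious. The difficulty is that we need them for real $q$ close to $1$, where the measure is no longer positive: a projective line minus three points has ``$q-2$ points''. We approximate the integrals by a random walk whose transition probabilities stay positive for all real $q>1$.

Several ingredients come from earlier work. Hecke algebras acting on Borel orbits appear in \cite{LV,Kn}; for loop groups see \cite{GN,Sht}. Our integrals are spherical functions, and Lemma~\ref{reflect} is a version of the rank one functional equations used in \cite{Sak}. Pseudo-finite fields are used for motivic integration in \cite{DL01}. The variety $\widehat Z$ in Proposition~\ref{wall} is the standard presentation of a flip by a $\Gm$-action (see \cite{Tha}). An inequality between stringy and ordinary Euler numbers was first studied by Batyrev and Moreau \cite{BM}, for locally factorial horospherical varieties.

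In Section~\ref{sec:int}, we set up integration with a real parameter. In Section~\ref{sec:val}, we prove the bounds for the part of the invariant that is seen by a toroidal desingularization. In Section~\ref{sec:col}, we treat the colors. In Section~\ref{sec:end}, we deduce the two theorems and give examples. We refer to \cite{Per} for standard facts on spherical varieties. We freely replace $G$ by a finite cover or by its product with a torus.

\section{Integration with a real parameter}\label{sec:int}

Let $k$ be a nonprincipal ultraproduct, over the primes $p$, of the finite fields $k_p$ of degree $p!$ over $\mathbb F_p$. It contains an algebraic closure of the ultraproduct of the $\mathbb F_p$, so we may fix an embedding $\C\subset k$. Every definable set over $k$ has a cardinality in the corresponding ultrapower $\Q^*$ of $\Q$. The element $\bq=\#k$ is transcendental over $\Q$ and is congruent to $1$ modulo every positive integer.

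Fix a transcendental real number $q>1$. Embed $\Q(\bq)$ in $\R$ by $\bq\mapsto q$, and extend this to a $\Q(\bq)$-linear map $\pi\colon\Q^*\to\R$. Put $\Om=k[[t]]$, $F=k((t))$, and $|a|=q^{-\ord a}$.

Let $Y$ be a smooth complex variety. A \emph{cylinder} $S\subseteq Y(\Om)$ is the preimage of a definable set $S_n$ of $n$-jets. Its \emph{counting measure} is $\#S_n\cdot\bq^{-n\dim Y}$, and $\vol S$ is the image of this element under $\pi$. The volume may be negative. It is finitely additive and invariant under automorphisms of $Y$. The linearity of $\pi$ gives the following \emph{product rule}. If all fibers of a cylinder in $(Y\times Y')(\Om)$ over its image in $Y(\Om)$ have the same counting measure, and this measure lies in $\Q(\bq)$, then its volume is the product of the volumes of the image and of a fiber.

Let $\Hm$ be a finite set of nonzero regular functions on $Y$. An \emph{atom} is a cylinder obtained by prescribing, for all $h\in\Hm$, a finite order of $h(x)$ and its class in $F^\times/F^{\times2}$. A real function $u$ is \emph{$\Hm$-tame} if it is constant on each atom. We then put $\int u=\sum_S u(S)\vol S$, where $S$ runs over the atoms.

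\begin{lemma}\label{tame}
Let $\Xi$ be a real divisor supported on the zeros of the functions in $\Hm$, with $(Y,\Xi)$ sub-klt. For $\Hm$-tame functions bounded in absolute value by a fixed multiple of $q^{\ord\Xi}$, the integral converges absolutely and commutes with pointwise limits. It does not change when $\Hm$ is enlarged, and the integral of a tame indicator function of a cylinder is its volume.
\end{lemma}

\begin{proof}
Take a log-desingularization of the divisor of $\prod_{h\in\Hm}h$ that is an isomorphism over its complement. Let $D_j$ be the components of the preimage, and $b_j$ their log discrepancies with respect to $(Y,0)$. Prescribing the contact orders $m_j$ along the $D_j$ cuts each atom into finitely many pieces. By the change of variables formula \cite{DL99}, a piece has volume $c\,q^{-\sum b_jm_j}$. The constant $c$ depends only on the set $\{j:m_j>0\}$, the parities of the $m_j$, and the square classes, so it takes finitely many values. All the series are therefore dominated by a multiple of $\sum_m q^{-\sum A_jm_j}$, where the $A_j>0$ are the log discrepancies of $(Y,\Xi)$.

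For the last sentence it suffices to show that the volume of any cylinder is the sum of the volumes of its intersections with the pieces. Over $k_p[[t]]$ this holds for the Haar measure. The sum is geometric in each $m_j$ exceeding the level of the cylinder. After summation, the identity is a linear relation among finitely many cardinalities, whose coefficients are fixed rational functions of $\#k_p$. It thus holds over $k$ and is preserved by $\pi$.
\end{proof}

\section{Toroidal desingularizations and invariant valuations}\label{sec:val}

Let $\Omega$ be a spherical homogeneous space with real valuation cone $\Vm$. A smooth complete toroidal embedding of $\Omega$ is given by a fan with support $\Vm$, whose cones $\sigma$ correspond to the orbits $\Omega_\sigma$. Define a measure on $\Vm$ by
\[ \tau=\sum_\sigma\chi(\Omega_\sigma)\,{\rm Leb}_\sigma , \]
where ${\rm Leb}_\sigma$ is the lattice-normalized Lebesgue measure on $\sigma$. It is nonnegative, because $\chi(\Omega_\sigma)$ is the finite number of $T$-fixed points in $\Omega_\sigma$. It does not depend on the fan. Indeed, if a cone $\sigma'$ of a subdivision has its relative interior in that of $\sigma$, then the fibers of $\Omega_{\sigma'}\to\Omega_\sigma$ are tori of dimension $\dim\sigma-\dim\sigma'$.

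Let $\Omega'\to\Omega$ be an equivariant $\Gm$-torsor. Extend it over the toroidal embedding and compactify it to a $\Pd^1$-bundle. Over $\Omega_\sigma$ this bundle consists of a $\Gm$-torsor and two copies of $\Omega_\sigma$. Hence the data of the spherical $G\times\Gm$-variety $\Omega'$ are
\begin{equation}\label{torsor}
\Vm'=\Vm\times\R,\qquad \tau'=\tau\otimes du .
\end{equation}

Let $X$ be a quasi-projective embedding of $\Omega$ and $(X,\Delta)$ a klt pair with $B$-invariant $\Delta$. On a smooth toroidal desingularization $Y$, the crepant pull-back of $\Delta$ is $\Theta+\Xi$, where $\Theta$ is $G$-invariant and $\Xi\ge0$ consists of colors. Let $\Vm_X\subseteq\Vm$ be the set of valuations with a center on $X$, and $A_{X,\Delta}$ the log discrepancy function. Since $\Xi$ contains no orbit, $A_{X,\Delta}=A_{Y,\Theta}$ on $\Vm_X$. This function is linear on the cones of $Y$, and so
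\begin{equation}\label{ebar}
\bar e(X,\Delta):=\int_{\Vm_X}\exp(-A_{X,\Delta})\,d\tau=\et(Y,\Theta).
\end{equation}
For $x\in X$ we define the local number $e_x(X,\Delta)=\sum_J\chi(D_J^\circ\cap\varphi^{-1}(x))\prod_{j\in J}A_j^{-1}$. It is invariant under smooth pull-back, and $\et(X,\Delta)=\sum_{x\in X^T}e_x(X,\Delta)$.

\begin{prop}\label{local}
Suppose that $\Delta$ is $G$-invariant. Let $\Gamma$ be a finite group of germs of $\Q$-divisors at $x$ modulo principal divisors, whose fractional parts satisfy $\{L\}\le\Delta$. Then $e_x(X,\Delta)\ge|\Gamma|$. In particular, $e_x(X,\Delta)\ge1$.
\end{prop}

\begin{proof}
We use induction on $\dim X$, for all $G$ at once. In dimension at most one the claim is clear.

By the local structure theorem (see \cite{BL,Per}), there are a smooth variety $U$, an affine variety $X_1$ that is spherical under a connected reductive subgroup and has a fixed point $x_1$, and a smooth morphism $U\times X_1\to X$ sending $U\times\{x_1\}$ into $Gx$. Here $\dim X_1\le\dim X$. The $B$-invariant divisors pull back to divisors coming from $X_1$, and $G$-invariant divisors give invariant ones. We may translate $x$, and then represent $\Gamma$ by $B$-invariant divisors. So we may assume that $X$ is affine, $x$ is a fixed point, and $\dim X\ge2$.

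Let $v\in\Vm$ be a rational valuation with center $x$. Then $\pr\lambda v>0$ for every nonzero highest weight $\lambda$ of $\C[X]$. For $w$ in the little Weyl group \cite{Br}, the weight $\lambda-w\lambda$ is a nonnegative combination of spherical roots, whence $\pr{w\lambda}v\ge\pr\lambda v$. Thus $\sum_w wv$ is positive on these $\lambda$ and orthogonal to the spherical roots. It defines an effective $\Gm$-action that commutes with $G$ and contracts $X$ to $x$.

Let $p\colon X\setminus\{x\}\to S$ be the quotient. Define an ample $\Q$-divisor $H$ on $S$ by $p^*H=\dv z$, where $z$ is a rational $B$-eigenfunction of degree $1$. For a prime divisor $P\subset S$ write $p^*P=k_P\widetilde P$, and define $\Delta_S$ by
\[ 1-{\rm coef}_P\,\Delta_S=(1-{\rm coef}_{\widetilde P}\,\Delta)/k_P. \]
Then $K_X+\Delta=p^*(K_S+\Delta_S)$, the pair $(S,\Delta_S)$ is klt, and $-(K_S+\Delta_S)\sim_\Q aH$ with $a>0$ (see \cite{Kol}). The invariant valuations with center $x$ are given by an invariant valuation $v$ of $S$ and the value $v(H)+u$ on $z$, with $u>0$. Their log discrepancy is $A_{S,\Delta_S}(v)+au$. By \eqref{torsor},
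\begin{equation}\label{cone}
e_x(X,\Delta)=\et(S,\Delta_S)/a .
\end{equation}

Let $\Lambda$ be the group of $B$-invariant $\Q$-divisors $L$ on $S$ with $p^*L\in\Gamma$, modulo principal divisors. It is an extension of $\Gamma$ by $\Z H$. If the coefficients of $\Gamma$ along $\widetilde P$ have least common denominator $r$, then those of $\Lambda$ along $P$ lie in $\frac1{rk_P}\Z$, and ${\rm coef}_P\,\Delta_S\ge1-\frac1{rk_P}$. Thus $\{L\}\le\Delta_S$ for $L\in\Lambda$. Define $\deg L$ by $L\sim_\Q(\deg L)H$. The degrees form a group $\frac1j\Z$, and each is taken $|\Gamma|/j$ times. Hence the classes $L_1,\dots,L_N$ with degree in $[0,a)$, ordered by increasing degree, number $N\ge a|\Gamma|$.

Replace $S$ by a small $\Q$-factorialization \cite[Corollary~1.4.3]{BCHM}, which is again spherical. Let $L=L_i-L_j$ with $i\le j$. In
\[ \lfloor L\rfloor=K_S+(\Delta_S-\{L\})+(L-K_S-\Delta_S) \]
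the middle term is a klt boundary and the last term is nef and big. By Kawamata--Viehweg vanishing, $\lfloor L\rfloor$ has no higher cohomology. For $i<j$ it has no sections either, since $\deg L\le0$ and $L$ is not principal. So the matrix of $T$-equivariant Euler characteristics of the sheaves $\Om_S(\lfloor L_i-L_j\rfloor)$, $1\le i,j\le N$, is unitriangular.

By the localization theorem for coherent sheaves \cite{Tho}, this matrix is a sum of local terms indexed by $s\in S^T$, with entries in the fraction field of the representation ring of $T$. If $L_i-L_{i'}$ is Cartier near $s$, then the rows $i$ and $i'$ of the term at $s$ differ by a character. That term therefore has rank at most $|\Gamma_s|$, where $\Gamma_s$ is the finite group of germs at $s$ defined by $\Lambda$. By induction,
\[ a|\Gamma|\le N\le\sum_{s\in S^T}|\Gamma_s|\le\sum_{s\in S^T}e_s(S,\Delta_S)=\et(S,\Delta_S). \]
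Now use \eqref{cone}.
\end{proof}

\begin{cor}\label{lower}
For $B$-invariant $\Delta$ one has $\bar e(X,\Delta)\ge\#X^T=\chi(X)$.
\end{cor}

\begin{proof}
Let $X_1\to X$ be a small $\Q$-factorialization and $\Delta_1$ the $G$-invariant part of the transform of $\Delta$. Then $A_{X,\Delta}\le A_{X_1,\Delta_1}$. Hence $\bar e(X,\Delta)\ge\et(X_1,\Delta_1)\ge\#X_1^T\ge\#X^T$.
\end{proof}

\begin{prop}\label{wall}
In the situation of Theorem~\ref{main}(b), one has $A_{X,\Delta}\le A_{X^+,\Delta^+}$ and
\[ \bar e(X,\Delta)-\bar e(X^+,\Delta^+)\ge\chi(Z_0)/m . \]
\end{prop}

\begin{proof}
Compute canonical divisors with a $B$-semi-invariant rational volume form $\omega$. Put $D=m(K_X+\Delta)$ and $D^+=m(K_{X^+}+\Delta^+)$. By the negativity lemma, the difference $D-D^+$ of their pull-backs to a common desingularization is effective and exceptional over $X^+$. This gives the first claim, and $f_*\Om_X(nD)=f^+_*\Om_{X^+}(nD^+)$ for $n\ge0$. Since $-D$ and $D^+$ are relatively ample, the algebra
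\[ R=\bigoplus_{n\in\Z}f_*\Om_X(nD)\,z^n \]
is finitely generated. Its relative spectrum $\widehat Z\to Z$ is a spherical $G\times\Gm$-variety.

The $\Gm$-torsor of $D$ over $X_{\rm reg}$ is quasi-affine over $Z$ and has $R$ as its algebra of functions. So it is open in $\widehat Z$, with complement of codimension at least two. Let $\widehat\Delta\ge0$ be the closure of the pull-back of $\Delta$. The form $\omega\wedge dz/z$ gives $m(K_{\widehat Z}+\widehat\Delta)=\dv z$.

A $\Gm$-invariant valuation of $\C(X)(z)$ is given by its restriction $v$ to $\C(X)$ and its value $u$ on $z$. Testing on $R_n$ for divisible $n$ of both signs, we see that it has a center on $\widehat Z$ if and only if $v(D^+)\le u\le v(D)$. Its log discrepancy is
\[ A_{X,\Delta}(v)+(v(D)-u)/m , \]
which ranges between $A_{X,\Delta}(v)$ and $A_{X^+,\Delta^+}(v)$. Thus $(\widehat Z,\widehat\Delta)$ is klt. Integrating over $u$ and using \eqref{torsor}, we obtain
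\[ \bar e(\widehat Z,\widehat\Delta)=m\bigl(\bar e(X,\Delta)-\bar e(X^+,\Delta^+)\bigr). \]

There is at most one $\Gm$-fixed point above a given point of $Z$. If there is none, then $R_nR_{-n}=\Om_Z$ near that point for some $n>0$. Then $nD$ is principal over a neighborhood, so $f$ is finite there, hence an isomorphism. Consequently $\widehat Z$ has at least $\#Z_0^T=\chi(Z_0)$ points fixed by $T\times\Gm$, and Corollary~\ref{lower} applies.
\end{proof}

\section{Boundaries with colors}\label{sec:col}

Start with a smooth projective toroidal variety. In this section, $Y$ denotes the fiber product over it of the $\Gm$-torsors attached to all $B$-stable prime divisors. We enlarge $G$ accordingly, and assume that it is the product of a torus and a simply connected semisimple group $G'$. Then $Y$ is smooth and toroidal, and its $B$-stable divisors are principal. Let $\Omega$ be its open orbit. We assume $G'\neq1$, since otherwise there are no colors.

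We call \emph{positive} the roots not occurring in $B$, and write $\rho$ for their half-sum and $W$ for the Weyl group. Weights are restricted to $T\cap G'$, and $\mu$ denotes a dominant element of the coroot lattice. We write $\mu\to\infty$ if $\pr\alpha\mu\to\infty$ for all simple roots $\alpha$.

A color $D$ has an equation $f_D$ with $f_D(bx)=\omega_D(b)f_D(x)$ for $b\in B\cap G'$, where $\omega_D$ is dominant. The translates of $f_D$ define an equivariant map $\iota_D$ from $Y$ to a simple module of highest weight $\omega_D$, whose highest coordinate is $f_D$. It vanishes nowhere, as $Y$ is toroidal. We give this module the maximum norm in a weight basis, which is invariant under $K=G(\Om)$. For real $s_D\ge0$ and $x\in\Omega(F)$, put
\[ \Phi_s(x)=\prod_D|f_D(x)|^{-s_D},\qquad \phi_s(x)=\prod_D\|\iota_D(x)\|^{-s_D},\qquad \theta=\sum_Ds_D\omega_D . \]
Then $\phi_s=1$ on arcs of $Y$. We call $s$ \emph{klt} if $(\Omega,\sum s_DD)$ is klt.

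Let $C_\lambda\subseteq Y(\Om)$ be the set of arcs with given finite contact orders $\lambda$ along the $G$-stable prime divisors. Let $C_{\lambda,\nu}\subseteq C_\lambda$ be defined by $\ord f_D=\nu_D$ for all $D$. If $s$ is klt, Lemma~\ref{tame} applies to $\Phi_s$ on $C_\lambda$: subtracting a large multiple of $Y\setminus\Omega$ from $\sum s_DD$ gives a sub-klt pair.

Let $\mathcal X$ be the lattice of rational $B$-eigenfunctions modulo constants. It is the direct sum of the lattice of $G$-eigenfunctions and the lattice with basis $(f_D)$. A \emph{twist} is a $T(F)$-invariant real function $\psi$ on the finite group ${\rm Hom}(\mathcal X,F^\times/F^{\times2})$. By evaluation, we view it as a tame function on the $F$-points of the open $B$-orbit. The main goal of this section is the following inequality.

\begin{prop}\label{key}
Let $s$ be klt, let $\psi\ge1$ be a twist, and let $\ell$ be the number of positive coroots that are negative on $\rho-\theta$. Then
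\[ \int_{C_\lambda}\psi\Phi_s\ \ge\ q^{-\ell/2}\vol C_\lambda\ \ge\ 0 . \]
\end{prop}

Let $I\subset K$ be the Iwahori subgroup defined by $B$, and let $P_i\supset I$ be the minimal parahoric subgroups, indexed by the affine simple reflections.

\begin{lemma}\label{orbits}
{\rm(a)} The set $C_\lambda$ is a finite union of $I$-orbits, each of which is a cylinder of positive volume.

{\rm(b)} For $y\in\Omega(F)$, the map $\Pd^1(k)=I\backslash P_i\to I\backslash\Omega(F)$, $p\mapsto py$, has finitely many nonempty fibers. Each has cardinality $1$, $2$, $\bq$, $\bq+1$, $(\bq+1)/2$, or $c(\bq-1)$ with $c\in\Q_{>0}$. The last value occurs only if the identity component of the stabilizer of $y$ in $P_i$ acts on $\Pd^1$ through a split one-dimensional torus.
\end{lemma}

\begin{proof}
First take an algebraically closed residue field (compare \cite{GN}). By the local structure theorem, the complement of the colors in $Y$ is the product of a unipotent subgroup of $B$ and a toric variety. So the arcs of $C_\lambda$ in this open set form one $B(\Om)$-orbit. Every arc can be moved there by $G$, so $C_\lambda$ is a single $K$-orbit if it is nonempty. Its quotient by the first congruence subgroup is a homogeneous $G$-space with a dense $B$-orbit, hence with finitely many $B$-orbits. Thus $C_\lambda$ consists of finitely many $I$-orbits. They are defined over $\C$, and they are cylinders by Hensel's lemma.

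At a high jet level each of them is a homogeneous space of a connected solvable complex group. By Lang's theorem, its $k$-points fall into finitely many rational orbits, of equal cardinality $c\,\bq^a(\bq-1)^b$ with $c\in\Q_{>0}$. This proves (a).

Every point of $\Omega(\bar k((t)))$ is the translate of an arc by $t^\eta$ for a central cocharacter $\eta$. So there are only countably many Iwahori orbits over the uncountable field $\bar k$. Hence the stabilizer $R\subseteq P_i$ of $y$ has an image $\bar R\subseteq{\rm PGL}_2$ of positive dimension. The fibers in (b) are the orbits of $R(k)$.

If $\bar R^\circ$ is not a torus, then its unipotent $k$-points lift to $R$, and the cardinalities are $\bq+1$, or $1$ and $\bq$. If $\bar R^\circ$ is a torus, then the image of $R(k)$ contains all $n$-th powers in $\bar R^\circ(k)$ for some $n\ge1$. In the split case this gives the cardinalities $c(\bq-1)$, together with $1$ or $2$ for the fixed points of the torus. In the nonsplit case $\bar R^\circ(k)$ acts simply transitively, and its $n$-th powers have index $\gcd(n,\bq+1)\le2$.
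\end{proof}

The affine Hecke algebra of $G'$ with parameter $\bq$ acts on the $I$-invariant functions on $\Omega(F)$. It is generated by the operators $\Pi_i$ of averaging over $I\backslash P_i$. By Lemma~\ref{orbits}(b), their matrices are row-finite with entries in $\Q(\bq)$. Substituting $q$ for $\bq$, we get an action of the real Hecke algebra with parameter $q$, in which \emph{the $\Pi_i$ have nonnegative entries}. The same holds for functions on the affine Grassmannian ${\rm Gr}=G'(F)/G'(\Om)$.

Let $T_\mu$ be the operator of averaging over $Kt^{-\mu}K$. Double counting and the linearity of $\pi$ give, for $K$-invariant $u$, an equality of finite sums
\begin{equation}\label{double}
\int_{C_\lambda}T_\mu u=\int_{C_\lambda}u(t^{-\mu}x).
\end{equation}
In the finite Hecke algebra, the $\Pi_i$ with $P_i\subseteq K$ act as orthogonal projections, and the powers of their arithmetic mean converge to $T_0$. Let $\Pi$ be the arithmetic mean of all the $\Pi_i$, and put
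\[ M=T_0\Pi T_0,\qquad M^n=\sum_\mu p_n(\mu)T_\mu,\qquad N_n(\theta)=\sum_\mu p_n(\mu)q^{-\pr\theta\mu}. \]
The operator $M$ has nonnegative entries. Its action on ${\rm Gr}$ shows that $p_n(\mu)\ge0$.

\begin{lemma}\label{coupling}
One has $M^n\phi_s\ge N_n(\theta)$ on $C_\lambda$.
\end{lemma}

\begin{proof}
For an $I$-orbit $w\subset{\rm Gr}$ with closure $S_w$, consider the $I$-stable set
\[ U_w=\{y\in\Omega(F):\phi_s(g^{-1}y)\ge1\text{ for some }g\in S_w(k)\}. \]
For $I$-invariant functions $u$ on $\Omega(F)$ and $b$ on ${\rm Gr}$, write $u\succeq b$ if $u\ge b(w)$ on $U_w$ for every $w$. We claim that this implies $\Pi_iu\succeq\Pi_ib$.

Let $w_-\le w_+$ be the $I$-orbits in $P_iw$, which may coincide. Then $S_{w_+}=P_iS_{w_-}$, also on $k$-points, and
\[ (\Pi_ib)(w)=\frac{b(w_-)+q\,b(w_+)}{q+1}. \]
Let $y\in U_w$. Then $P_iy\subseteq U_{w_+}$. So it suffices to find an $I$-orbit in $P_iy\cap U_{w_-}$ that has weight at least $1/(q+1)$ in the average $(\Pi_iu)(y)$. The intersection is nonempty. By Lemma~\ref{orbits}(b), any orbit in it will do, except in the case of a split torus.

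In that case choose $g_0\in S_w(k)$ with $\phi_s(g_0^{-1}y)\ge1$. The conditions
\[ \|\iota_D(g^{-1}p^{-1}y)\|\le\|\iota_D(g_0^{-1}y)\|\quad\text{for all }D \]
define a closed subset of points $[p,g]$ of the projective variety $P_i\times^IS_{w_-}$. It has a $k$-point and is stable under the stabilizer of $y$. The stabilizer acts through an algebraic group, which contains a $\Gm$ acting nontrivially on $P_i/I$. Taking a limit under this $\Gm$, we find a $k$-point $[p,g]$ of our subset such that $pI$ is fixed by the torus. Then $p^{-1}y\in U_{w_-}$, because $s_D\ge0$, and its orbit has weight $1/(q+1)$ or $2/(q+1)$. This proves the claim.

The relation $\succeq$ is also preserved by convex combinations and limits, hence by $M$. Let $b$ have the value $q^{-\pr\theta\mu}$ on $Kt^{-\mu}K$. Elements of the closure of this double coset have operator norm at most $q^{\pr{\omega_D}\mu}$ on the target of $\iota_D$. Therefore $\phi_s\succeq b$, and so $M^n\phi_s\succeq M^nb$. For the base point $w$ of ${\rm Gr}$ we have $C_\lambda\subseteq U_w$ and $(M^nb)(w)=N_n(\theta)$.
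\end{proof}

\begin{lemma}\label{escape}
Suppose that $\rho-\theta$ is strictly dominant. Under the probability distributions $p_n(\mu)q^{-\pr\theta\mu}/N_n(\theta)$, one has $\mu\to\infty$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $\xi=\rho-\theta$. By the Satake isomorphism and Macdonald's formula, the algebra spanned by the $T_\mu$ has the character
\[ T_\mu\longmapsto\zeta_\mu(\xi)=\frac{q^{-\pr\rho\mu}}{\sum_{w\in W}q^{-l(w)}}\sum_{w\in W}q^{\pr{w\xi}\mu}\prod_{\alpha>0}\frac{1-q^{-1-\pr{w\xi}{\alpha^\vee}}}{1-q^{-\pr{w\xi}{\alpha^\vee}}}. \]
Up to a positive factor taking finitely many values, $q^{\pr\rho\mu}\zeta_\mu$ is the Hall--Littlewood polynomial with leading term $q^{\pr\xi\mu}$. Its coefficients are nonnegative for real $q>1$, being sums of terms $q^a(q-1)^b$ by \cite[Theorem~1.1]{Sch}. For fixed strictly dominant $\xi$, it follows that $\zeta_\mu(\xi)q^{\pr\theta\mu}$ is bounded below by a positive constant. The displayed formula shows that it is bounded above. Hence $N_n(\theta)/\zeta(\xi)^n$ lies between two positive constants, where $\zeta=\sum_\mu p_1(\mu)\zeta_\mu$.

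The function $\zeta$ is a $W$-invariant positive combination of exponentials. It is strictly convex, since $p_1$ is positive on the coroot of the highest root of each simple factor. For a simple root $\alpha$ and small $\varepsilon>0$, the point $\xi-\varepsilon\alpha$ is strictly dominant and lies between $\xi$ and its reflection. So $\zeta(\xi-\varepsilon\alpha)<\zeta(\xi)$. The expectation of $q^{-\varepsilon\pr\alpha\mu}$, which is $N_n(\theta+\varepsilon\alpha)/N_n(\theta)$, therefore tends to $0$.
\end{proof}

\begin{lemma}\label{dominant}
Proposition~\ref{key} holds if $\ell=0$.
\end{lemma}

\begin{proof}
Replacing $s$ by $(1-\varepsilon)s$ and using Lemma~\ref{tame}, we may assume that $\rho-\theta$ is strictly dominant.

Let $\bar\iota(y)$ be the reduction modulo $t$ of the tuple of lines spanned by the $\iota_D(y)$. Call $y$ \emph{leading} if $\bar\iota(y)$ is the tuple $o$ of highest weight lines. Suppose that $y$ and $gy$ are leading, with $g\in K$. The reduction of $g$ lies in the parabolic subgroup fixing $o$, and all characters of this subgroup take the same values on it as on some element of $T(k)$. So $\psi(gy)=\psi(y)$. We can thus define a $K$-invariant function $u\ge\phi_s$ by
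\[ u(y)=\begin{cases}\psi(gy)\phi_s(y)&\text{if $gy$ is leading for some $g\in K$,}\\ \phi_s(y)&\text{otherwise.}\end{cases} \]

The first case occurs exactly when $\bar\iota(y)$ lies in the closed orbit $Go$. This is decided by the orders of the coordinates and of finitely many $T$-homogeneous equations of $Go$. In that case $\psi(gy)=\psi(\dot wy)$ for any $w\in W$ that moves $\bar\iota(y)$ into the open $B$-orbit of $Go$. Hence $u(y)$ is determined by the orders and square classes of finitely many $T$-eigenfunctions at $y$. It follows that the functions
\[ u_\mu(x)=q^{\pr\theta\mu}u(t^{-\mu}x) \]
are $\Hm$-tame for a single finite set $\Hm$. They satisfy $0\le u_\mu\le(\max\psi)\Phi_s$. If all $f_D(x)$ are nonzero, then $t^{-\mu}x$ is leading for $\mu$ far from the walls, and $u_\mu(x)=\psi(x)\Phi_s(x)$. By Lemma~\ref{tame}, the numbers $a_\mu=\int_{C_\lambda}u_\mu$ are bounded and tend to $\int_{C_\lambda}\psi\Phi_s$ as $\mu\to\infty$.

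By \eqref{double} and Lemmas~\ref{orbits}(a) and~\ref{coupling},
\[ \sum_\mu p_n(\mu)q^{-\pr\theta\mu}a_\mu=\int_{C_\lambda}M^nu\ge\int_{C_\lambda}M^n\phi_s\ge N_n(\theta)\vol C_\lambda . \]
Divide by $N_n(\theta)$ and apply Lemma~\ref{escape}.
\end{proof}

\begin{lemma}\label{reflect}
Let $s$ be klt and $\psi\ge1$ a twist. Suppose that $\sigma=\pr\theta{\alpha^\vee}>1$ for a simple root $\alpha$. Then there are a klt tuple $s'$, a twist $\psi'\ge q^{-1/2}$, and a constant $c_\lambda\ge1$ such that $\rho-\theta'$ is the reflection of $\rho-\theta$ in $\alpha$ and
\[ \int_{C_\lambda}\psi\Phi_s=c_\lambda\int_{C_\lambda}\psi'\Phi_{s'} . \]
\end{lemma}

\begin{proof}
Let $g$ lie in the subgroup ${\rm SL}_2$ attached to $\alpha$, in which $B$ is lower triangular. Then $f_D(gx)$ is a form of degree $\pr{\omega_D}{\alpha^\vee}$ in the first row $z$ of $g$. Let $Q_x(z)$ be the product of those of positive degree. For general $x$ its zeros on $\Pd^1$ are simple, and their complement is an orbit of a subgroup of ${\rm PGL}_2$. So $\deg Q_x\le2$. Since all $s_D<1$, there are either two colors $D_1,D_2$ of degree one, or one color $D_1=D_2$ of degree two. Their coefficients satisfy $s_1+s_2=\sigma\in(1,2)$.

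Write $Q_x=az_1^2+bz_1z_2+cz_2^2$ and $\delta=b^2-4ac$. If $a$ has weight $\omega$, then $\delta$ is a nonzero regular $B$-eigenfunction of weight $2\omega-2\alpha$, invariant under ${\rm SL}_2$. Thus $\delta=h\prod_{D\ne D_1,D_2}f_D^{n_D}$, with $n_D\ge0$ and a regular $G$-eigenfunction $h$. Put
\[ s'_1=1-s_2,\qquad s'_2=1-s_1,\qquad s'_D=s_D+\tfrac12(\sigma-1)n_D\quad(D\ne D_1,D_2). \]
Then $\theta'=\theta-(\sigma-1)\alpha$, as required. The function $|h|^{(1-\sigma)/2}$ has a constant value $c_\lambda\ge1$ on $C_\lambda$.

Let $g_y=\left(\begin{smallmatrix}y&1\\-1&0\end{smallmatrix}\right)$. We compute in two ways
\[ J=\int_{C_\lambda\times F}(\psi\Phi_s)(g_yx), \]
where $F$ is covered by the charts $y\in\Om$ and $y^{-1}\in t\Om$, and $\vol(t\Om)=1$. Put $\beta(r)=(q-1)/(q^r-1)$, so that $\beta(r)\ge1$ for $0<r\le1$.

On each chart $(\psi\Phi_s)(g_yx)=\max(1,|y|)^{-\sigma}(\psi\Phi_s)(k_yx)$, where $k_y\in K$ is $g_y$ or $\left(\begin{smallmatrix}1&1/y\\0&1\end{smallmatrix}\right)$, respectively. The automorphism $(x,y)\mapsto(k_yx,y)$ shows that Lemma~\ref{tame} applies to $J$. The product rule then gives
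\begin{equation}\label{J1}
J=(q+\beta(\sigma-1))\int_{C_\lambda}\psi\Phi_s .
\end{equation}

Now fix $x$ and put $w=2ay+b$, so that $Q_x(y,1)=(w^2-\delta)/4a$. If $D_1\ne D_2$, then $\delta$ has a regular square root, and
\[ f_{D_1}(g_yx)=\frac{w-\sqrt\delta}{2f_{D_2}(x)},\qquad f_{D_2}(g_yx)=\frac{w+\sqrt\delta}{2f_{D_1}(x)}. \]
Let $\gamma$ be the square class of $w^2-\delta$. Let $\psi_\gamma$ be the twist obtained from $\psi$ by multiplying the class of $f_{D_1}$ by $\gamma$. In both cases $\psi(g_yx)=\psi_\gamma(x)$, since $\psi$ is invariant under $\alpha^\vee(F^\times)$. Therefore
\begin{equation}\label{J2}
\int_F(\psi\Phi_s)(g_yx)\,dy=|h(x)|^{(1-\sigma)/2}\,\Phi_{s'}(x)\sum_\gamma\kappa(\delta(x),\gamma)\psi_\gamma(x),
\end{equation}
where
\[ \kappa(\delta,\gamma)=|\delta|^{(\sigma-1)/2}\int_{w^2-\delta\in\gamma}|w-\sqrt\delta|^{-s_1}|w+\sqrt\delta|^{-s_2}\,dw . \]
If $D_1=D_2$, the integrand means $|w^2-\delta|^{-\sigma/2}$.

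The number $\kappa(\delta,\gamma)$ depends only on the square class of $\delta$, so we compute it with $\ord\delta\in\{0,1\}$. The region $|w|>1$ contributes $\beta(\sigma-1)$ to the integral for the trivial class $\gamma$. The region $|w|\le1$ contributes as follows.
\begin{itemize}
\item If $\delta=1$, the residues $w\ne\pm1$ give $(q-3)/2$ to the trivial class and $(q-1)/2$ to the other unit class. The discs around $\pm1$ give nonnegative amounts with total $\beta(1-s_1)+\beta(1-s_2)\ge2$.
\item If $\delta$ is a nonsquare unit, the two unit classes receive $(q-1)/2$ and $(q+1)/2$.
\item If $\ord\delta=1$, the classes of $1$ and $-\delta$ receive $q-1$ and $q^{\sigma/2}$. Here the factor $|\delta|^{(\sigma-1)/2}$ is at least $q^{-1/2}$.
\end{itemize}
The only term that can be negative is $(q-3)/2>-1$, and it is outweighed by $\beta(\sigma-1)\ge1$. Thus $\kappa\ge0$ and $\sum_\gamma\kappa(\delta,\gamma)\ge q^{-1/2}(q+\beta(\sigma-1))$. Hence
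\[ \psi'=(q+\beta(\sigma-1))^{-1}\sum_\gamma\kappa(\delta,\gamma)\psi_\gamma \]
is a twist with $\psi'\ge q^{-1/2}$.

The same substitution over $\C$, with $\psi=1$ and with $|\cdot|$ the square of the usual absolute value, gives \eqref{J2} with a positive constant in place of the sum. Since $\sigma>1$, the left side is then an integral of ${\rm SU}_2$-translates of $\Phi_s$ against a finite measure. It is locally integrable on $\Omega(\C)$ because $s$ is klt. So $\Phi_{s'}$ is locally integrable, which means that $s'$ is klt.

Finally, the level sets in $y$ used to compute \eqref{J2} have counting measures in $\Q(\bq)$. These depend only on the orders and square classes of the $B$-eigenfunctions at $x$. By the product rule and absolute convergence, $J$ is the integral of \eqref{J2} over $C_\lambda$. Compare with \eqref{J1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We have $\vol C_\lambda\ge0$ by Lemma~\ref{orbits}(a). If $\ell>0$, some simple root satisfies the hypothesis of Lemma~\ref{reflect}, and the reflection lowers $\ell$ by one. Apply induction to $s'$ and $q^{1/2}\psi'$, starting from Lemma~\ref{dominant}.
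\end{proof}

It remains to relate our volumes to algebraic cycles. Recall that the motivic measure of a cylinder of complex arcs is $[S_n]\mathbb L^{-n\dim Y}$.

\begin{prop}\label{tate}
In the Grothendieck ring of rational Chow motives, the motivic measure of $C_{\lambda,\nu}$ lies in $\Z[\mathbb L^{\pm1}]$. Its algebraic and topological Betti polynomials therefore agree, and their value at $\mathbb L=q$ is $\vol C_{\lambda,\nu}$.
\end{prop}

\begin{proof}
Here the residue field is $\C$. Call a smooth variety \emph{Tate} if its rational Voevodsky motive lies in the thick subcategory generated by the Tate motives. Its class is then in $\Z[\mathbb L^{\pm1}]$, by the weight complex functor \cite{Bon}. Linear algebraic groups are Tate by the Bruhat decomposition.

We use a descent statement (compare \cite{Tot}). Let $R\to V$ be a torsor over a smooth variety, under an extension of a diagonalizable algebraic group by a pro-unipotent group $U$. \emph{If $R$ is a Tate variety or is isomorphic to an affine pro-algebraic group, then $V$ is Tate.} Indeed, Jouanolou's device gives an affine space bundle over $R/U$ with affine total space, and this map lifts to $R$. So the motive of $R/U$ is a summand of that of $R$, or of an algebraic quotient group of $R$. Passing to a finite quotient again gives a summand. Finally, the motive of a $\Gm$-torsor is a shifted cone of the first Chern class acting on the motive of the base. This class is nilpotent, so the base is Tate if the torsor is.

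Choose $\mu$ with $\pr\alpha\mu>\max_D\nu_D$ for all simple $\alpha$. Then $C_{\lambda,\nu}=\{x\in C_\lambda:t^{-\mu}x\in\mathcal Z\}$, where $\mathcal Z$ is the $K$-stable set given by $\ord\iota_D=\nu_D-\pr{\omega_D}\mu$ for all $D$. For any word $(i_1,\dots,i_l)$ consider
\[ \mathcal S=\{(x,[p_l,\dots,p_1])\in C_\lambda\times(I\backslash P_{i_l}\times^I\dots\times^IP_{i_1}):p_l\cdots p_1x\in\mathcal Z\}, \]
with $x$ truncated at a high level $n$. Stratify $\mathcal S$ by the orbits $Iy_j$ of the points $p_j\cdots p_1x$, $0\le j\le l$. There are finitely many strata, by the proof of Lemma~\ref{orbits}.

The fiber $\Sigma$ of a stratum over $y_0$ is smooth, being a tower of fibrations with homogeneous fibers. It is the free quotient
\[ \Sigma=\prod_{j=1}^l\{p\in P_{i_j}:py_{j-1}=y_j\}\Big/\prod_{j=1}^lI_{y_j}. \]
Each factor in the numerator is a translate of a stabilizer, so $\Sigma$ is Tate. The stratum is the free quotient of $I_n\times\Sigma$ by the stabilizer of the jet of $y_0$, where $I_n$ is the truncation of $I$. So it is Tate as well, and $[\mathcal S]\in\Z[\mathbb L^{\pm1}]$.

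Now take a reduced word for $t^{-\mu}$. The part of $\mathcal S$ where no $p_j$ lies in $I$ is isomorphic to $C_{\lambda,\nu}\times\mathbb A^l$. By inclusion and exclusion, its class is the alternating sum of the classes $[\mathcal S]$ for the subwords. This proves the first claim.

Both Betti polynomials factor through Chow motives. So does the number of $k$-points: an isomorphism of Chow motives specializes to almost all $k_p$, where the Lefschetz trace formula applies. This proves the second claim.
\end{proof}

\section{The main theorems and their sharpness}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{compare}]
Write $\Xi=\sum s_DD$. We apply Section~\ref{sec:col} to the torus torsor over $Y$ considered there, say of rank $r$. Let $\lambda(\Theta)$ be the order of $\Theta$ on $C_\lambda$. The change of variables formula and Proposition~\ref{tate} give the absolutely convergent expansion
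\[ (q-1)^r\Ba(Y,\Theta+\Xi;q)=\sum_{\lambda,\nu}q^{\lambda(\Theta)+\sum s_D\nu_D}\vol C_{\lambda,\nu}=\sum_\lambda q^{\lambda(\Theta)}\int_{C_\lambda}\Phi_s . \]
The topological Betti function has the same expansion, so $\ea=\et$. The expansion also holds with $\Theta^+$ in place of $\Theta$, and with $\Xi=0$.

By Proposition~\ref{key}, $\int_{C_\lambda}\Phi_s\ge q^{-\ell/2}\vol C_\lambda$, where $\ell$ depends on neither $\lambda$ nor $q$. Multiply this by $q^{\lambda(\Theta)}$, or by $q^{\lambda(\Theta)}-q^{\lambda(\Theta^+)}\ge0$, and sum over $\lambda$. Divide by $(q-1)^r$ and let $q\to1$ through transcendental numbers. This gives the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a smooth projective toroidal variety $Y$ dominating $X$, and in (b) also $X^+$. The crepant pull-backs of the boundaries are $\Theta+\Xi$ and $\Theta^++\Xi$. The color part $\Xi$ is the same in both, because all the maps are isomorphisms on the open orbit. By Proposition~\ref{wall}, $\Theta^+\le\Theta$. Theorem~\ref{compare}, formula \eqref{ebar}, Corollary~\ref{lower} and Proposition~\ref{wall} now give
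\begin{gather*}
\ea(X,\Delta)=\et(X,\Delta)\ge\bar e(X,\Delta)\ge\chi(X),\\
\ea(X,\Delta)-\ea(X^+,\Delta^+)\ge\bar e(X,\Delta)-\bar e(X^+,\Delta^+)\ge\chi(Z_0)/m .
\end{gather*}
Finally, let $V$ be $X$ or $Z_0$, embedded equivariantly in a projective space. For each point of $V^T$ choose a $T$-stable hyperplane missing it. By Borel's fixed point theorem, these hyperplanes have no common point on $V$. Hence $\chi(V)=\#V^T\ge\dim V+1$.
\end{proof}

\begin{example}
Equality holds in Theorem~\ref{main}(a) for $\Pd^n$. It holds in (b) for the blow-up of a linear subspace of codimension two in $\Pd^n$. It also holds for the product of $\Pd^d$ with a smooth toric flip that replaces $\Pd^a$, with normal bundle $\Om(-1)^{\oplus a}$, by $\Pd^{a-1}$, where $a\ge2$.

For odd $m$, blow up the common point of two coordinate lines in $\Pd^2$, and give their strict transforms the coefficient $(m-1)/2m$. Contracting the exceptional curve lowers $\ea$ by $4m/(m+1)^2<4/m$.
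\end{example}

\begin{prop}
Positivity and monotonicity of $\ea$ can both fail for projective $G$-varieties whose general $B$-orbits have codimension one. They can also both fail for klt pairs on smooth projective toric varieties if the boundary is not invariant.
\end{prop}

\begin{proof}
Let $h$ be a binary form of degree $N\ge25$ with simple zeros. In a suitable toric $\Pd^5$-bundle $P$ over $\Pd^1$, consider the hypersurface
\[ V=\{x_1x_2+x_3x_4+x_5^2=h^2x_0^2\}. \]
The general orbits of ${\rm SO}_5$ on $V$ are affine quadrics, which are spherical and have codimension one. The singularities of $V$ are $N$ nodes. Blowing up a node gives a four-dimensional quadric with algebraic Euler number $6$ and log discrepancy $4$.

Only the fixed locus of the maximal torus of ${\rm SO}_5$ contributes to $\ea(V)$, because its complement is stratified by products with $\Gm$. This locus consists of four disjoint copies of $\Pd^1$, and two more copies that meet each other at the nodes. Hence
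\[ \ea(V)=12-2N+\tfrac64N=12-N/2<0 . \]
For rational $c\in(0,1)$, the pair $(P,cV)$ is klt. It is resolved by blowing up the nodes, with log discrepancies $6-2c$. It follows that $(1-c)\ea(P,cV)\to\ea(V)$ as $c\to1$, so $\ea(P,cV)<0$ for $c$ close to $1$.

The product of either example with the blow-up of a point in $\Pd^2$ is a divisorial contraction. It changes $\ea$ from four times to three times a negative number, which is an increase.
\end{proof}

\end{document}
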